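\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,total={6in,8.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\spr}{\mathrm{sp}}
\newcommand{\Cone}{\mathrm{Cone}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}[theo]{Claim}
\newtheorem{corol}[theo]{Corollary}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}
\newtheorem*{example}{Example}

\title{On the almost periodicity of Hamiltonian approximate identities}
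\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An approximate identity is a Hamiltonian diffeomorphism whose iterates accumulate at the identity in the spectral norm. We prove that on a closed, rational, strongly semipositive symplectic manifold with no odd rational homology, every approximate identity is almost periodic. Nothing is assumed about its periodic points. The spectral completion of the group it generates is a compact abelian Lie group, and the norm of a small iterate is given by a formula in finitely many action values. This extends a theorem of Ginzburg--G\"urel on pseudo-rotations of complex projective spaces. We also prove that every spectrally precompact group of Hamiltonian diffeomorphisms of such a manifold has a Lie group as its completion. As applications, we compute the frequency of returns, give a criterion for finite order, and show that a product of commuting approximate identities is again one.
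\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In a locally compact group, an element whose powers accumulate at the identity generates a precompact subgroup. This lemma of Weil fails in the large groups which occur in dynamics. For instance, some area-preserving diffeomorphisms of $S^2$ have iterates which $C^0$-accumulate at the identity and are not equicontinuous \cite[Example 2.2]{GG19}. Ginzburg--G\"urel \cite{GG19} therefore distinguish \emph{approximate identities}, which return to the identity along some sequence of times, from \emph{almost periodic} maps, which return with bounded gaps. We ask whether these two notions differ for the spectral metric.

Almost periodicity in this metric was proven by Ginzburg--G\"urel \cite{GG18} for Hamiltonian diffeomorphisms of $\C P^n$ with exactly $n+1$ periodic points. Anosov--Katok pseudo-rotations were shown to be approximate identities by Joksimovi\'c--Seyfaddini \cite{JS22}. In the other direction, returns have been ruled out for maps with many hyperbolic periodic points by \c{C}ineli--Ginzburg--G\"urel \cite{CGG24}. Alizadeh--Shelukhin \cite{AlS26} ruled them out for non-trivial maps of surfaces of positive genus and for certain flows in higher dimensions. In this paper we start from an arbitrary approximate identity, which may be degenerate and may have non-isolated periodic points, and we determine the completion of the group it generates.

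\subsection{Set-up}
We work on a closed connected symplectic manifold $(M^{2n},\omega)$, which is always assumed to be
\begin{itemize}
\item \emph{rational}: $\omega(\pi_2(M))=\lambda_0\Z$ with $\lambda_0>0$;
\item \emph{strongly semipositive}: no $A\in\pi_2(M)$ has $\omega(A)>0$ and $2-n\le c_1(A)<0$.
\end{itemize}
We put $b:=\dim H_*(M;\Q)$.

\begin{example}
Both conditions hold for positively monotone manifolds with $\omega|_{\pi_2(M)}\neq0$, and the second is automatic in dimension four. Projective spaces, quadrics, Grassmannians, monotone flag manifolds, monotone toric manifolds and rational surfaces with rational symplectic class satisfy, in addition, $H_{\mathrm{odd}}(M;\Q)=0$.
\end{example}

For $H\colon\R/\Z\times M\to\R$, we write $\phi_H$ for the time-one map and $\overline H$ for the Hamiltonian of the inverse path. The Hamiltonian $H^{(k)}(t,x):=kH(kt,x)$ generates $\phi_H^k$.

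\subsection{Spectral norms and approximate identities}
Let $c(H,a)$ be the spectral invariant of a non-zero quantum homology class $a$, with rational coefficients. The formulas
$$\gamma(H):=c(H,[M])+c(\overline H,[M]),\qquad \gamma(\phi):=\inf_{\phi_H=\phi}\gamma(H)$$
define a non-degenerate conjugation-invariant norm on $\Ham(M,\omega)$, which is at most Hofer's norm \cite{Oh05,MS12}. We denote the $\gamma$-completion of a subgroup $\Gamma$ by $\widehat\Gamma$, and call $\Gamma$ \emph{precompact} if $\widehat\Gamma$ is compact.

\begin{definition}[\cite{GG19}]
A map $\phi\in\Ham(M,\omega)$ is an \emph{approximate identity} if $\liminf_{k\to\infty}\gamma(\phi^k)=0$. It is \emph{almost periodic} if, for every $\eps>0$, the set $\{k\in\Z:\gamma(\phi^k)<\eps\}$ has bounded gaps.
\end{definition}

Approximate identities are also called $\gamma$-rigid maps. They have the strong closing property by a theorem of \c{C}ineli--Seyfaddini \cite{CS22}.

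Modulo $\lambda_0$, the spectral invariants of $H$ take finitely many values. Counted with multiplicity, there are $b$ of them (see Section \ref{spec}), and we call this multiset the \emph{essential spectrum}
$$\Sigma(H)=\{\alpha_1,\dots,\alpha_b\}\subset\R/\lambda_0\Z .$$
Up to a rotation of the circle, it depends only on $\phi_H$. The \emph{spread} $\spr(\alpha_1,\dots,\alpha_b)$ is the length of the shortest closed arc which contains all the $\alpha_i$.

\subsection{Main results}
Our first result is Weil's lemma for the spectral metric.

\begin{theo}\label{main}
Let $\phi$ be an approximate identity with essential spectrum $\{\alpha_1,\dots,\alpha_b\}$. Assume that $H_{\mathrm{odd}}(M;\Q)=0$, or that all positive iterates of $\phi$ are non-degenerate.
\begin{enumerate}
\item For every $k\in\Z$,
$$\gamma(\phi^k)\ge\spr(k\alpha_1,\dots,k\alpha_b),$$
with equality whenever $\gamma(\phi^k)<\lambda_0/2$.
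\item The completion of $\{\phi^k:k\in\Z\}$ is a compact abelian Lie group of dimension
$$d=\dim_\Q\mathrm{span}_\Q(\lambda_0,\alpha_2-\alpha_1,\dots,\alpha_b-\alpha_1)-1\le b-1 .$$
In particular, $\phi$ is almost periodic.
\end{enumerate}
\end{theo}

Thus, when $H_{\mathrm{odd}}(M;\Q)=0$, every cyclic subgroup of $\Ham(M,\omega)$ is discrete or precompact. The second result concerns precompact groups with any number of generators.

\begin{theo}\label{lie}
Assume $H_{\mathrm{odd}}(M;\Q)=0$ and let $\Gamma\subset\Ham(M,\omega)$ be a precompact subgroup. Then $\gamma(g^2)=2\gamma(g)$ for every $g\in\widehat\Gamma$ with $\gamma(g)<\lambda_0/4$, and $\widehat\Gamma$ is a compact Lie group.
\end{theo}

In particular, no $p$-adic integers or solenoids occur in $\widehat\Gamma$. The closest earlier result is Shelukhin's theorem \cite[Theorem D]{Sh24} that a locally compact group acting Hofer-faithfully on a symplectically aspherical manifold is a Lie group. The manifolds of Theorem \ref{lie} include many with Hamiltonian circle actions, and $\widehat\Gamma$ need not act on $M$.

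\begin{remark}
\begin{enumerate}
\item Theorem \ref{main} applies to maps whose iterates accumulate at the identity in Hofer's metric. On $\C P^n$ it also applies to $C^0$-approximate identities, because $\gamma$ is $C^0$-continuous there \cite[Theorem C]{Sh22a}, \cite{Kaw22}. The conclusion is always about $\gamma$. By the example above, it is false for the $C^0$-metric.
\item We do not know whether the hypothesis on odd homology can be dropped for degenerate maps. It enters only through Proposition \ref{linear}. We do not treat irrational forms, or spectral norms in positive characteristic.
\end{enumerate}
\end{remark}

\subsection{Application 1: The frequency of returns}
For pseudo-rotations of $\C P^n$, Ginzburg--G\"urel \cite[Theorem 5.1]{GG18} bound the lower density of return times from below. We obtain the density itself.

\begin{corol}\label{density}
Let $\phi$ and $d$ be as in Theorem \ref{main}. There is $C>0$ such that, for all sufficiently small $\eps>0$,
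$$\lim_{N\to\infty}\frac1N\#\{1\le k\le N:\gamma(\phi^k)<\eps\}=C\eps^d .$$
If $d\ge1$, there is $C'>0$ such that $\gamma(\phi^k)\le C'k^{-1/d}$ for infinitely many $k\geq1$.
\end{corol}

\subsection{Application 2: Maps of finite order}
Finitely many action values decide whether an approximate identity is periodic.

\begin{corol}\label{finite}
A map $\phi$ as in Theorem \ref{main} has finite order if and only if all the differences $\alpha_i-\alpha_1$ are rational multiples of $\lambda_0$.
\end{corol}

\subsection{Application 3: Commuting approximate identities}
The definition gives no reason for two approximate identities to return at the same times. Nevertheless they do.

\begin{corol}\label{commute}
Assume $H_{\mathrm{odd}}(M;\Q)=0$. Any finitely many approximate identities $\phi_1,\dots,\phi_m$ satisfy $\liminf_{k\to\infty}\max_i\gamma(\phi_i^k)=0$. If they commute, then the completion of the group they generate is a compact abelian Lie group, and every element of that group is an approximate identity.
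\end{corol}

\section{Preliminaries}
This section fixes conventions and collects the results which we quote. Our general reference for Floer theory is \cite{MS12}.

\subsection{Filtered complexes}
For a field $\K$, let $\Lambda$ be the Novikov field of series $\sum a_iT^{\mu_i}$ with $a_i\in\K$ and $\mu_i\to+\infty$. The \emph{level} $\ell$ of such a series is minus its smallest exponent. What follows applies to any field with a non-Archimedean level function whose value group is $\R$.

On a vector space with a chosen basis $(x_i)$, put $\ell(\sum c_ix_i):=\max\ell(c_i)$. Any basis for which this formula holds is called orthonormal. The \emph{loss} of a linear map is $|f|:=\sup_{x\ne0}(\ell(fx)-\ell(x))$.

A \emph{filtered complex} is such a space, finite-dimensional and $\Z/2$-graded, with a differential satisfying $|d|\le0$. It has a \emph{normal form} \cite{UZ16}, that is, an orthonormal basis $z_i,x_i,y_i$ with
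$$dz_i=0,\qquad dy_i=T^{\beta_i}x_i .$$
The $\beta_i\geq0$ are the lengths of the finite bars. Their maximum is the \emph{boundary depth} $\beta$ (it is zero if there are none). It is the least number such that every boundary $z$ has a primitive of level at most $\ell(z)+\beta$. If $d$ has rank $r$, then $-\sum\beta_i$ is the largest level of an $r\times r$ minor of $d$.

We write $Y\preceq_aC$ if there are chain maps $f\colon Y\to C$, $g\colon C\to Y$ and a homotopy $h$ such that
$$1-gf=dh+hd,\qquad |f|+|g|\le a,\qquad |h|\le a .$$

\begin{lemma}\label{dom}
Let $a,a'\geq 0$.
\begin{enumerate}
\item If $Y\preceq_aY'$ and $Y'\preceq_{a'}C$, then $Y\preceq_{a+a'}C$.
\item If $Y\preceq_aC$, then $\beta(Y)\le\beta(C)+a$.
\item If a subcomplex $Z\subset Y$ is spanned by basis vectors and has a contraction of loss at most $a$, then $Y\preceq_aY/Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), compose the maps and use the homotopy $h+gh'f$. For (2), write a boundary $z$ as $gfz+dhz$. For (3), split $Y=Z\oplus Y/Z$, let $E\colon Y/Z\to Z$ be the component of $d$, and let $h$ be the contraction, extended by zero. Take for $f$ the projection, and $g=1-hE$.
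\end{proof}

We also use the perturbation lemma, in the form which needs no side conditions.

\begin{lemma}[\cite{Cr04}]\label{hpl}
Let $f,g$ be chain maps with $1-gf=dh+hd$. Suppose $(d+\Delta)^2=0$ on $Y$ and $|\Delta|+|h|<0$. Put $A:=(1+\Delta h)^{-1}\Delta$. Then $d':=d+fAg$ is a differential on $C$, the maps $f':=f-fAh$ and $g':=g-hAg$ are chain maps for $d+\Delta$ and $d'$, and $h':=h-hAh$ is a homotopy between $1$ and $g'f'$.
\end{lemma}

\subsection{Hamiltonian Floer theory}\label{floer}
All orbits are contractible, and $\Spec(H)$ is the set of their actions over all cappings. Since $M$ is rational, this set is closed and nowhere dense.

For non-degenerate $H$ we use two forms of the Floer complex $CF(H)$. The first is generated by capped orbits, with cappings of equal area identified, and is filtered by the action. It is a vector space over $\K((T^{\lambda_0}))$. The second is obtained by extending scalars to $\Lambda$ and rescaling the orbits to an orthonormal basis. In it, a solution of topological energy $E$ is counted with weight $T^E$. The boundary depth depends only on $\phi_H$ and is Hofer-Lipschitz \cite{Ush13}, so that $\beta(\phi)$ is defined for every $\phi\in\Ham(M,\omega)$.

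Suppose all positive iterates of $\phi_H$ are non-degenerate. Let $\Theta$ be a Riemann surface with cylindrical ends, and let $\tau\colon\Theta\to\R/\Z$ be translation invariant on the ends. Then $H_\tau\,d\tau$ is a flat Hamiltonian connection. On an end, $\tau$ is a circle map $\tau_0$, of some degree $N$. The Hamiltonian $\tau_0'H_{\tau_0}$ has time-one map conjugate to $\phi_H^N$, and we call its Floer complex $CF(\tau_0)$. Counting solutions over a family of pairs $(\Theta,\tau)$ defines an operation between these complexes.

We use one generic almost complex structure, independent of the domain, and obtain transversality from small Hamiltonian terms, chosen inductively and compatibly with breaking. On the ends these terms vanish to second order along the orbits \cite{FHS95}, except when $N=0$, where we use a small Morse function. Since the almost complex structure is fixed, the dimension count of \cite{HS95} excludes sphere bubbles from moduli spaces of dimension at most one, for any number of parameters.

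Only the perturbations contribute to the curvature. Hence the operation defined by a compact family, or by a family compactified by breaking, has loss at most $o(1)$. Here and below, $o(1)$ tends to zero with the size of the perturbations, all other choices being fixed.

\subsection{Spectral invariants}\label{spec}
Put $QH:=H_*(M;\K)\otimes\K((T^{\lambda_0}))$. The number $c(H,a)$ is the least level of a cycle which represents the PSS image of $a\in QH$. We recall the following properties.

\begin{prop}[\cite{Oh05,EP03,Sei97,MS12}]\label{props}
Let $a,a'\in QH$ be non-zero.
\begin{enumerate}
\item $c(H,a)\in\Spec(H)$ and $|c(H,a)-c(G,a)|\le\max|H-G|$. Also $c(0,a)\in\lambda_0\Z$.
\item If $H\#G$ generates the composed path, then $c(H\#G,a*a')\le c(H,a)+c(G,a')$.
\item The number $-c(\overline H,[M])$ is a value of $c(H,\cdot)$.
\item If $\phi_H=\phi_G$, there are an invertible even class $S$ and $s\in\R$ such that, for all $a$,
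$$c(G,a)=c(H,S*a)+s,\qquad c(\overline G,a)=c(\overline H,S^{-1}*a)-s .$$
\end{enumerate}
\end{prop}

Let $\K=\Q$. The function $c(H,\cdot)$ is a non-Archimedean norm on a $b$-dimensional space over a complete discretely valued field, so it has an orthogonal basis. We define $\Sigma(H)$ as the multiset of its values on this basis, modulo $\lambda_0$. Equivalently, an arc $(s_0,s_1]$ of length less than $\lambda_0$ contains
\begin{equation}\label{count}
\dim_\Q\ \{a:c(H,a)\le s_1\}\big/\{a:c(H,a)\le s_0\}
\end{equation}
elements of $\Sigma(H)$. By (1) this multiset is continuous in $H$, and by (4) it depends only on $\phi_H$ up to rotation.

\begin{lemma}\label{spread}
We have $\spr\,\Sigma(H)\le\gamma(\phi_H)$, with equality if $\gamma(\phi_H)<\lambda_0/2$.
\end{lemma}

\begin{proof}
Let $G$ be any Hamiltonian with $\phi_G=\phi_H$. By Proposition \ref{props} (2),
$$-c(\overline G,[M])\le c(G,a)-c(0,a)\le c(G,[M]).$$
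Thus $\Sigma(G)$ lies in an arc of length $\gamma(G)$. By (3) it contains both ends of this arc. If $\gamma(G)<\lambda_0/2$, no shorter arc contains both ends. Now take the infimum over $G$.
\end{proof}

\subsection{Equivariant Floer theory}\label{equiv}
Let $p$ be an odd prime and $\K=\F_p$. Let $v$ be a formal variable and $u:=v^2$. The \emph{order} of a series in $v$ is its smallest exponent. If a generator $\sigma$ of $\Z/p$ acts on a complex $E$, then $E[[v]]$ has the $u$-linear differential
\begin{equation}\label{borel}
D(x)=dx+(1-\sigma)x\,v,\qquad D(xv)=-dx\,v+(1+\sigma+\dots+\sigma^{p-1})x\,u .
\end{equation}
Suppose $E=\F_p[\Z/p]\otimes E'$ as a complex. Then, once $u$ is inverted, $D$ has a contraction with entries in $\F_p$ which lowers the order by one.

For $X:=CF(H^{(p)})$, on which $\Z/p$ acts by rotating loops, the differential $D$ on $X[[v]]$ is defined as in \cite{Sei15,SZ21}. One takes an invariant Morse function on $S^\infty$ with one orbit of critical points in each index. One then counts Floer cylinders whose perturbation depends equivariantly on a gradient line. The part $D_i$ which raises the order by $i$ comes from gradient lines of index difference $i$, and $D_0=\pm d$. The curvature adds up along broken lines, so for any $\delta>0$ we can arrange $|D_i|\le i\delta$ for all $i$.

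The following facts are due to Shelukhin--Zhao \cite{SZ21}, after Seidel \cite{Sei15} for $p=2$. For the monotone and semipositive settings, see \cite{Sh22b,AL23}. Put $C:=CF(H)$.

\begin{prop}\label{SZ}
\begin{enumerate}
\item The homology of $X((v))$ has dimension $2\dim H_*(M;\F_p)$ over $\Lambda((u))$.
\item The equivariant product and coproduct are $u$-linear chain maps
$$P\colon C^{\otimes p}[[v]]\to X[[v]],\qquad Q\colon X[[v]]\to C^{\otimes p}[[v]]$$
which do not lower the order. Their parts which raise it by $i$ have loss at most $(i+1)\delta$.
\item Fix $N\geq 2n(p-1)$ and take the perturbations small enough. Then, up to order $N$, the map $QP$ involves no negative power of $T$. For each orbit $x$, the $T^0$-term of $QP(x^{\otimes p})$ up to order $N$ is a non-zero multiple of $u^{n(p-1)}x^{\otimes p}$.
\end{enumerate}
\end{prop}

Part (3) is the computation of the local product and coproduct in \cite{SZ21}. It applies on $M$ because a solution of non-positive topological energy has geometric energy $o(1)$. Such a solution stays near a single orbit, and so has topological energy zero.

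We shall give $v$ a level. For $\rho>\delta$, let $\mathcal O_\rho$ be the ring of series $\sum_{i\ge0}c_iu^i$ with $\ell(c_i)-2i\rho\to-\infty$. The Gauss level $\max_i(\ell(c_i)-2i\rho)$ is additive under products, so it extends to the fraction field $\mathbb L$ of $\mathcal O_\rho$. The entries of $D$ lie in $\mathcal O_\rho$, and
$$X_\rho:=\mathbb L\otimes(X\oplus Xv),\qquad \ell(v):=-\rho,$$
is a filtered complex over $\mathbb L$. We use the same notation for other equivariant complexes. At this level $|D-D_0|\le\delta-\rho$ and $|P|,|Q|\le\delta$. The rank of $D$ is the same over $\mathbb L$ and over $\Lambda((u))$.

\section{Proofs}
We first reduce the two theorems to two propositions, and then prove the propositions.

\subsection{Proofs of Theorems \ref{main} and \ref{lie}}
The first proposition removes all finite bars. For $k=1$, the inequality $\beta\le\gamma$ is due to Kislev--Shelukhin \cite{KS21}. What we need is a constant which does not depend on $k$.

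\begin{prop}\label{depth}
For every $\phi\in\Ham(M,\omega)$ and every $k\ge1$, with rational coefficients,
$$\beta(\phi)\le8(n+1)\,\gamma(\phi^k).$$
\end{prop}

The second proposition says that, without finite bars, the essential spectrum is linear under iteration.

\begin{prop}\label{linear}
Assume $H_{\mathrm{odd}}(M;\Q)=0$. If $q$ is a prime and $\beta(\phi_H)=\beta(\phi_H^q)=0$, then $\Sigma(H^{(q)})=q\,\Sigma(H)$ as multisets.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\phi=\phi_H$. For $N\ge1$, Proposition \ref{depth} gives
$$\beta(\phi^N)\le8(n+1)\gamma(\phi^{Nk})\le8(n+1)N\gamma(\phi^k)$$
for all $k\geq1$. Hence $\beta(\phi^N)=0$. We claim that
\begin{equation}\label{lin}
\Sigma(H^{(N)})=\{N\alpha_1,\dots,N\alpha_b\}.
\end{equation}
If $H_{\mathrm{odd}}(M;\Q)=0$, apply Proposition \ref{linear} to the prime factors of $N$, one at a time. If instead all iterates are non-degenerate, then their Floer differentials vanish, since a non-zero differential produces a bar of positive length. So each $H^{(N)}$ has exactly $b$ orbits, and $\Sigma(H^{(N)})$ consists of their actions. These orbits are the iterates of the $b$ orbits of $H$, which gives \eqref{lin} again.

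Part (1) follows from \eqref{lin} and Lemma \ref{spread}, because both sides are even in $k$.

For (2), let $\mathbb T$ be the quotient of $(\R/\lambda_0\Z)^b$ by the diagonal circle. The spread is twice the quotient of the sup norm, so it is a group norm on the torus $\mathbb T$. Let $\alpha\in\mathbb T$ be the class of $(\alpha_1,\dots,\alpha_b)$, and let $\mathcal G$ be the completion of $\{\phi^k\}$. By (1), the map $\phi^k\mapsto k\alpha$ extends to a $1$-Lipschitz homomorphism $\pi\colon\mathcal G\to\mathbb T$, and
\begin{equation}\label{iso}
\spr(\pi(g))=\gamma(g)\quad\text{whenever }\gamma(g)<\lambda_0/2 .
\end{equation}
Thus $\pi$ is isometric on the closed ball of radius $\lambda_0/8$ around the identity. This ball is complete, so its image is closed in $\mathbb T$, and the ball is compact. Hence $\mathcal G$ is locally compact.

By Weil's lemma \cite[Theorem 9.1]{HR63}, a locally compact group with a dense cyclic subgroup is compact or is the discrete group $\Z$. The second case is excluded because $\phi$ is an approximate identity. So $\mathcal G$ is compact. By \eqref{iso} the kernel of $\pi$ is discrete, hence finite. Therefore $\mathcal G$ is a finite cover of the closure of $\Z\alpha$. That closure is a Lie group of dimension $d$ by Kronecker's theorem.

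Finally, finitely many translates of the $\eps$-ball by powers of $\phi$ cover $\mathcal G$. This says that $\{k:\gamma(\phi^k)<\eps\}$ has bounded gaps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lie}]
Every $g\in\Gamma$ is an approximate identity, since its powers lie in a compact group. Suppose $\gamma(g)<\lambda_0/4$, so that $\gamma(g^2)<\lambda_0/2$. By Theorem \ref{main} (1),
$$\gamma(g^2)=\spr(2\alpha_1,\dots,2\alpha_b)=2\,\spr(\alpha_1,\dots,\alpha_b)=2\gamma(g).$$
The middle equality holds because the spread of the $\alpha_i$ is less than $\lambda_0/4$. By continuity the identity extends to $\widehat\Gamma$. Repeated squaring now shows that the open ball of radius $\lambda_0/4$ contains no non-trivial subgroup. A compact group without small subgroups is a Lie group \cite{MZ55}.
\end{proof}

\subsection{Proof of Proposition \ref{linear}}
We use the loop rotation operator of Polterovich--Shelukhin \cite{PS16}. The formula for its supertrace is due to \c{C}ineli--Ginzburg \cite{CG19} in the aspherical case.

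\begin{proof}
Let $I=(s_0,s_1)$ have length less than $\lambda_0$ and ends outside $\Spec(H^{(q)})$. This set is closed and nowhere dense, and it contains $q\,\Spec(H)+\lambda_0\Z$. It therefore suffices to show that $\Sigma(H^{(q)})$ and $q\Sigma(H)$ have the same number of elements in every such arc $I$.

Neither number changes under a $C^\infty$-small perturbation of $H$. So we may assume, for some $\eta>0$, that
\begin{itemize}
\item $H$ and $H^{(q)}$ are non-degenerate,
\item $s_0$ and $s_1$ are at distance more than $\eta$ from $\Spec(H^{(q)})$,
\item $\beta(\phi_H)$ and $\beta(\phi_H^q)$ are less than $\eta/q$.
\end{itemize}

Let $C^I$ be the finite-dimensional complex over $\Q$ generated by the capped orbits of $H^{(q)}$ with action in $I$. No finite bar contains $s_0$ or $s_1$. Hence the filtered homologies at these two levels inject into $HF(H^{(q)})\cong QH$, and $H(C^I)$ is the quotient in \eqref{count}. In particular it is purely even.

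Let $R$ rotate loops by $1/q$ and then continue the rotated perturbation data back to the original ones. For small perturbations, $R$ is a signed permutation of the capped orbits plus terms which strictly lower the action. It induces the identity on $HF(H^{(q)})$, since the caps defining the PSS map can be rotated. So it induces the identity on $H(C^I)$, and its supertrace there is $\#(\Sigma(H^{(q)})\cap I)$.

We now compute the supertrace on $C^I$. The generators fixed by the permutation are the iterates $x^q$ of orbits $x$ of $H$, with arbitrary cappings. On the orientation line of $x^q$ the rotation acts by $(-1)^{|x^q|-|x|}$, where $|\cdot|$ is the parity. This is the usual sign of good and bad orbits; see \cite{CG19}. By the Hopf trace formula,
$$\#\big(\Sigma(H^{(q)})\cap I\big)=\sum_{x:\ q\mathcal A_H(x)\in I+\lambda_0\Z}(-1)^{|x|}.$$
The right-hand side may be computed in a normal form of the capped complex of $H$, whose basis has the same parities and the same actions modulo $\lambda_0$ as the orbits. The two ends of a finite bar have opposite parity, and their actions differ by less than $\eta/q$. So they are both counted or both omitted, and they cancel. The remaining basis vectors are even, and their actions form $\Sigma(H)$. The sum is therefore $\#(q\Sigma(H)\cap I)$.
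\end{proof}

\subsection{Proof of Proposition \ref{depth}}
For maps of finite order, Atallah--Shelukhin \cite{AtS23} remove finite bars by applying Smith theory at a large prime $p$. A bar of length $\beta$ becomes an equivariant bar of length $p\beta$ for $\phi^p$, while $\phi^p=\phi$ if $p\equiv1$ modulo the order.

When $\phi^k$ is only $\eps$-close to the identity and $p=jk+1$, the distance from $\phi^p$ to $\phi$ can be $j\eps$. This error would be paid once for every power of $v$, which is too much. We avoid it by attaching free $\Z/p$-complexes to $CF(H^{(p)})$ until the result is within $4\eps$ of $CF(H)$.

\begin{proof}
Both sides of the inequality are continuous in $H$. We may therefore assume that $H$ is regular, that all positive iterates of $\phi=\phi_H$ are non-degenerate, and that distinct orbits of $H$ have distinct actions modulo $\lambda_0$. Fix $\eps>\gamma(\phi^k)$. Let $\beta_1,\dots,\beta_m$ be the lengths of the finite bars of $H$, and let $\beta$ be the largest. We must show $\beta\le8(n+1)\eps$, so we may assume $\beta>5\eps$. The proof has six steps.

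\medskip
$\bullet$ Step 1: We choose the prime and two cycles.

Take $G$ with $\phi_G=\phi^k$ and $\gamma(G)<\eps$. The Floer complexes of $H$, $G$, $\overline G$ and the PSS cycles of $[M]$ have integer coefficients. Their normal forms are reached by finitely many elementary operations, which invert only finitely many leading coefficients. Hence the $\beta_i$, the number $b$ and $\gamma(G)$ are the same over $\F_p$ as over $\Q$ for all large primes $p$. By Dirichlet's theorem, we can take such a prime, as large as we like, with
$$p=jk+1,\qquad j\text{ even},\qquad 2\le j\le p-1 .$$
From now on $\K=\F_p$ and $C:=CF(H)$.

Apply Proposition \ref{props} (4) to $G$ and $H^{(k)}$, and rescale by a power of $T$. We obtain even cycles $e\in CF(H^{(k)})$ and $e'\in CF(H^{(-k)})$ whose product represents the unit, with
\begin{equation}\label{levels}
\ell(e)\le-\kappa,\qquad \ell(e')\le\eps-\kappa .
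\end{equation}
Here $0<\kappa<\eps/2$ does not depend on the perturbations. It will absorb the errors $o(1)$.

\medskip
$\bullet$ Step 2: We choose an invariant simplicial complex.

Consider the augmented chain complex over $\F_p$ of the simplex with vertex set $\Z/p$. Let $W_i$ be the term spanned by the subsets with $i$ elements. Let $V\subset W_{j-1}$ be spanned by those which do not contain $0$.

\begin{claim}\label{sphere}
There is a $\Z/p$-invariant family $\mathcal K$, consisting of all subsets with fewer than $j$ elements and some subsets with $j$ elements, with the following property. If $U\subset W_j$ is spanned by the latter, then the map $\bar\partial\colon U\to V$, given by the boundary followed by the projection, is onto and has a one-dimensional kernel.
\end{claim}

\begin{proof}
The group ring is $\mathcal R=\F_p[\xi]/(\xi^p)$, and $W_i$ is free over it for $0<i<p$. Let $I_i\subset W_i$ be the cycles. Then $I_0=\F_p$, and the sequences $0\to I_i\to W_i\to I_{i-1}\to0$ are exact. By Schanuel's lemma, for $i<p$ the module $I_i$ is the sum of a free module and of $\mathcal R/(\xi)$ or $\mathcal R/(\xi^{p-1})$, according as $i$ is even or odd.

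Since $j-1$ is odd, $\dim I_{j-1}=pr-1$, where $r$ is the minimal number of generators of $I_{j-1}$. By Nakayama's lemma, $r$ generators can be chosen among the boundaries of subsets with $j$ elements. These subsets lie in distinct orbits, and we add their translates to $\mathcal K$. Then $U$ has dimension $pr$ and maps onto $I_{j-1}$. Finally, the projection $I_{j-1}\to V$ is an isomorphism because the simplex is a cone with vertex $0$.
\end{proof}

\medskip
$\bullet$ Step 3: We build an equivariant complex $Y$ which contains $CF(H^{(p)})$.

For $a\in\Z/p$, call the arc $|t-a/p|<1/(2p)$ the \emph{slot} $a$. Let $\chi\colon\R/\Z\to\R/\Z$ have degree one and vanish outside a compact part of slot $0$. For $S\subset\Z/p$ with $|S|\le j$, put
$$\tau_S(t):=pt-k\sum_{a\in S}\chi(t-a/p),\qquad X_S:=CF(\tau_S).$$
The degree of $\tau_S$ is $p-k|S|$. Thus $X:=X_\emptyset$ is $CF(H^{(p)})$, and $\tau_S$ has degree one when $|S|=j$.

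Fix a circle-valued map $\vartheta(s,t)$ on the cylinder punctured at $(0,0)$, with the following properties. It vanishes for $s\ll0$ and outside a compact part of slot $0$, it equals $\chi(t)$ for $s\gg0$, and it is the angular coordinate of an input end near the puncture. Given $S'\subset S$ and heights $s_a\in\R$ for $a\in S\setminus S'$, consider the cylinder punctured at the points $(s_a,a/p)$, with the map
$$\tau(s,t):=\tau_S(t)+k\sum_{a\in S\setminus S'}\vartheta(s-s_a,t-a/p).$$
It has input $\tau_S$ at $s=-\infty$ and output $\tau_{S'}$ at $s=+\infty$. We insert $e$ at each puncture and count solutions for all heights, modulo translation. This defines a map $X_S\to X_{S'}$. Punctures moving on fixed lines are used in the same way by Abouzaid--Seidel \cite{AS10}.

The punctures lie in different slots, so they never collide. Since $e$ is a cycle, the only boundary contributions come from cylinders breaking in two, with the punctures distributed among the pieces. The maps therefore form a differential $d$ on
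$$Y:=\bigoplus_{S\in\mathcal K}X_S ,$$
where the parity of $X_S$ is shifted by $|S|$. The component from $X_S$ to $X_{S\setminus a}$ is the product $e_a$ with $e$ in slot $a$, times the sign of the simplicial boundary. By \eqref{levels}, $|d|\le0$.

Rotation by $1/p$ permutes all these surfaces and maps. So we may add a gradient line in $S^\infty$ to the parameters, as in Section \ref{equiv}. We obtain a differential $D$ on $Y[[v]]$ with $D_0=\pm d$ and $|D_i|\le i\delta$, where $\delta=o(1)$. It does not increase $|S|$, and it restricts to the equivariant differential on $X[[v]]$.

The group acts freely on the non-empty members of $\mathcal K$. For these, we choose the perturbations on unpunctured cylinders equivariantly and independently of the gradient line. For $1\le i\le j$, the subquotient with $|S|=i$ is then exactly the complex \eqref{borel} of a complex of the form $\F_p[\Z/p]\otimes E'$.

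\medskip
$\bullet$ Step 4: We prove that $Y\preceq_{4\eps}C$. This step does not use the group action.

Let $\mathcal F$ be a family of subsets of $(\Z/p)\setminus\{0\}$ with fewer than $j$ elements, which is either closed under taking subsets or has a single member. The construction of Step 3 gives complexes
$$A^0:=\bigoplus_{S\in\mathcal F}X_S,\qquad A^1:=\bigoplus_{S\in\mathcal F}X_{S\cup\{0\}},$$
whose differentials use only the slots other than $0$. The cylinders with a puncture in slot $0$ give a chain map $e_0\colon A^1\to A^0$.

\begin{claim}\label{slot}
$\Cone(e_0)$ has a contraction of loss at most $2\eps-\kappa$.
\end{claim}

\begin{proof}
Fix any modification of the surface and of $\tau$ inside slot $0$, and let the punctures in the other slots move freely. The count of solutions is a chain map between the complexes $A^0$, $A^1$. Indeed, the boundary terms arise when some of the moving punctures escape to $s=\pm\infty$, and they form the commutator with the differential. In the same way, a path of modifications gives a homotopy, and two modifications infinitely far apart give the composition. The trivial modification gives the identity, because its only rigid solutions are stationary.

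A puncture with the map $-k\vartheta$ and input $e'$ defines $e_0'\colon A^0\to A^1$, of loss at most $\eps-\kappa+o(1)$. Consider either composition of $e_0$ and $e_0'$. Bring the two punctures to a finite distance, and enclose them in a disc in slot $0$ outside of which nothing is modified. Make $\tau$ constant near the boundary of this disc, and stretch that boundary into a neck. In the limit, we insert the product of $e$ and $e'$, which is a cycle in the complex of a small Morse function.

This cycle represents the unit and has level at most $\eps-2\kappa+o(1)$. The complex has boundary depth $o(1)$. So the cycle differs from the cycle defined by a cap by $dw$, with $\ell(w)\le\eps-2\kappa+o(1)$. Inserting $w$ gives a homotopy to the insertion of the cap. Gluing in the cap leads back to the trivial modification. All connections used are flat up to $o(1)$. Hence both compositions are homotopic to the identity, by homotopies of loss at most $\eps-2\kappa+o(1)$.

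These two homotopies and $e_0'$ form an operator $h$ on the cone with $dh+hd=1+N$. Here $N$ is a chain map from $A^1$ to $A^0$, so $N^2=0$, and $|N|\le\eps-\kappa$. The required contraction is $h(1-N)$.
\end{proof}

Let $Z\subset Y$ be the sum of the $X_S$ with $|S\cup\{0\}|\le j-1$. It is a subcomplex, and it is the cone of Claim \ref{slot} for the family of all subsets with at most $j-2$ elements. By Lemma \ref{dom} (3),
\begin{equation}\label{first}
Y\preceq_{2\eps-\kappa}Y/Z .
\end{equation}
The quotient is the cone of the map
$$E\colon\bigoplus_{S\in\mathcal K,\ |S|=j}X_S\longrightarrow\bigoplus_{|S'|=j-1,\ 0\notin S'}X_{S'}$$
with components $\pm e_a$. For $|S|=j$, a homotopy from the identity of the circle to $\tau_S$ gives a continuation map $\theta_S\colon C\to X_S$. It is a homotopy equivalence, and it, its inverse and the homotopies all have loss $o(1)$.

\begin{claim}\label{pants}
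Let $|S'|=j-1$. The maps $e_a\theta_{S'\cup\{a\}}\colon C\to X_{S'}$, for $a\notin S'$, are all homotopic by homotopies of negative loss.
\end{claim}

\begin{proof}
After gluing, each map is defined by a pair of pants $\Theta$ and a map $\tau$, with $e$ inserted. The three ends are the same for all $a$, and their degrees are $1$, $k$ and $k+1$. By \eqref{levels}, it suffices to show that the space of such pairs $(\Theta,\tau)$ is connected.

The complex structures on a fixed surface form a contractible space. The homotopy classes of $\tau$ relative to the ends form a torsor over $H^1(\Theta,\partial\Theta;\Z)$. This group has one generator $\nu_i$ for each end, with the relation $\nu_1+\nu_2+\nu_3=0$. The Dehn twists about the ends change the class of $\tau$ by $\pm\nu_1$, $\pm k\nu_2$ and $\pm(k+1)\nu_3$. These elements generate the group.
\end{proof}

Put $\bar e_{S'}:=e_0\theta_{S'\cup\{0\}}$. By Claim \ref{pants}, $E\circ\bigoplus\theta_S$ is homotopic, with negative loss, to
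$$E':=\Big(\bigoplus_{S'}\bar e_{S'}\Big)\circ(\bar\partial\otimes1)\colon U\otimes C\longrightarrow\bigoplus_{S'}X_{S'} .$$
It follows that $Y/Z\preceq_{o(1)}\Cone(E')$. By Claim \ref{sphere}, a change of basis of $U$ over $\F_p$ gives an isometric splitting
$$\Cone(E')\cong C\oplus\bigoplus_{S'}\Cone(\bar e_{S'}).$$
Claim \ref{slot}, for a family with one member, contracts each $\Cone(\bar e_{S'})$ with loss at most $2\eps-\kappa+o(1)$. Together with \eqref{first} and Lemma \ref{dom}, this gives $Y\preceq_{4\eps}C$.

\medskip
$\bullet$ Step 5: We bound $\beta(X_\rho)$ from above, where $\rho:=4\eps+2\delta$.

\begin{claim}\label{upper}
$\beta(X_\rho)\le j\rho+4\eps+2\sum_i\beta_i$.
\end{claim}

\begin{proof}
The quotient $Y_\rho/X_\rho$ has $j$ layers, indexed by $|S|$. By Step 3 each layer has a contraction of loss $\rho$. Let $h$ be their sum. Then $Dh+hD=1+N$, where $N$ is a chain map which strictly lowers $|S|$ and has loss at most $\rho$. So $h_1:=h(1+N)^{-1}$ is a contraction of the quotient, of loss at most $j\rho$.

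Let $D''$ be the component of $D$ from the quotient to $X_\rho$. The map $(x,y)\mapsto x-D''h_1y$ is a chain retraction $Y_\rho\to X_\rho$ of loss at most $j\rho$. Therefore
\begin{equation}\label{retract}
\beta(X_\rho)\le\beta(Y_\rho)+j\rho .
\end{equation}
Moreover $\dim H(Y_\rho)=\dim H(X_\rho)=2b$, by Proposition \ref{SZ} (1).

Now apply Lemma \ref{hpl} to the maps of Step 4 and to $\Delta:=D-D_0$. This is allowed since $|\Delta|\le-4\eps-\delta$. We obtain a differential $d'$ of non-positive loss on $C':=\mathbb L\otimes(C\oplus Cv)$, with $Y_\rho\preceq_{4\eps}C'$. Its entries lie in $\mathcal O_\rho$, and it differs from $\pm d_C$ by terms which raise the order.

The dimension of $C'$ is $2b+4m$, and $H(Y_\rho)$ is a direct summand of $H(C')$. So $d'$ has rank at most $2m$. In a normal form of $C$, consider the minor of $d'$ with columns $y_i,y_iv$ and rows $x_i,x_iv$. At $u=0$ it is block triangular, with value $\pm T^{2\sum\beta_i}$. Hence $d'$ has rank exactly $2m$, and this minor has Gauss level at least $-2\sum\beta_i$. The bar lengths of $C'$ thus add up to at most $2\sum\beta_i$. The claim follows from Lemma \ref{dom} (2) and \eqref{retract}.
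\end{proof}

\medskip
$\bullet$ Step 6: We bound $\beta(X_\rho)$ from below and conclude.

\begin{claim}\label{lower}
$\beta(X_\rho)\ge p\beta-(2n+1)(p-1)\rho-2\delta$.
\end{claim}

\begin{proof}
Let $B=\langle x,y\rangle$, with $dy=T^\beta x$, be the longest bar in a normal form of $C$. Since the actions are distinct modulo $\lambda_0$, the normal form can be chosen so that each basis vector is a single orbit plus terms with positive powers of $T$. The complex $(B^{\otimes p})_\rho$ is an acyclic orthogonal summand of $(C^{\otimes p})_\rho$.

Grade $B^{\otimes p}$ by the number of factors equal to $y$. Its equivariant differential is $D'+\Delta$, where $D'$ comes from the group action, and $\Delta$ lowers the grading by one and has loss $-\beta$. In gradings $0$ and $p$ the action is trivial, so $D'=0$ there. In the other gradings the action is free, so $D'$ has a contraction $h$ of loss $\rho<\beta$.

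Apply Lemma \ref{hpl} to the projection $f$ onto the gradings $0$ and $p$. The new differential is $\pm f\Delta(h\Delta)^{p-1}$ restricted to grading $p$, and its loss is at most $-p\beta+(p-1)\rho$. Let $\zeta$ be the $x^{\otimes p}$-coordinate of $f'=f(1+\Delta h)^{-1}$, extended by zero to $(C^{\otimes p})_\rho$. Since $f'$ is a chain map of non-positive loss,
\begin{equation}\label{cocycle}
|\zeta D|\le-p\beta+(p-1)\rho .
\end{equation}
The functional $\zeta$ differs from the $x^{\otimes p}$-coordinate by terms which contain a positive power of $T$ and lower the order by less than $p$.

The element $z:=P(x^{\otimes p})$ is a boundary in $X_\rho$, and $\ell(z)\le\delta$. By Proposition \ref{SZ} (3) with $N=(2n+1)p$, the coefficient of $T^0u^{n(p-1)}$ in the series $\zeta Qz$ is non-zero. Hence
$$\ell(\zeta Qz)\ge-2n(p-1)\rho .$$
If $z=Dw$, then $\zeta Qz=\zeta DQw$, and \eqref{cocycle} gives
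$$-2n(p-1)\rho\le-p\beta+(p-1)\rho+\delta+\ell(w).$$
Thus every primitive $w$ of $z$ has $\ell(w)-\ell(z)\ge p\beta-(2n+1)(p-1)\rho-2\delta$.
\end{proof}

Combine Claims \ref{upper} and \ref{lower}, use $j\le p-1$, and let $\delta\to0$. We get
$$p\beta\le(2n+2)(p-1)\cdot4\eps+4\eps+2\sum_i\beta_i .$$
The $\beta_i$ do not depend on $p$. Dividing by $p$ and letting $p\to\infty$ gives $\beta\le8(n+1)\eps$. This proves Proposition \ref{depth}.
\end{proof}

\section{Proofs of applications}

\subsection{The frequency of returns}
\begin{proof}[Proof of Corollary \ref{density}]
Let $\mathcal G$ be the completion of $\{\phi^k\}$. Near the identity of $\mathbb T$, the spread is a norm on the Lie algebra. By \eqref{iso}, a small $\eps$-ball in $\mathcal G$ is therefore a ball of radius $\eps$ in a $d$-dimensional normed space. Its Haar measure is $C\eps^d$ and its boundary is negligible. The powers of $\phi$ are dense in $\mathcal G$, hence equidistributed, which gives the limit.

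Let $d\ge1$. Comparing volumes shows that two of the maps $\id,\phi,\dots,\phi^N$ are within $C'N^{-1/d}$ of each other. So $\gamma(\phi^k)\le C'N^{-1/d}\le C'k^{-1/d}$ for some $1\le k\le N$. As $\phi$ has infinite order, each $\gamma(\phi^k)$ is positive. Hence infinitely many values of $k$ arise as $N\to\infty$.
\end{proof}

\subsection{Maps of finite order}
\begin{proof}[Proof of Corollary \ref{finite}]
The differences are rational multiples of $\lambda_0$ exactly when $d=0$, that is, when $\mathcal G$ is finite. Since $\gamma$ is non-degenerate, the cyclic group generated by $\phi$ embeds in $\mathcal G$ as a dense subgroup. So $\mathcal G$ is finite exactly when $\phi$ has finite order.
\end{proof}

\subsection{Commuting approximate identities}
\begin{proof}[Proof of Corollary \ref{commute}]
Let $\mathcal G_i$ be the completion of $\{\phi_i^k\}$, which is compact by Theorem \ref{main}. The powers of $(\phi_1,\dots,\phi_m)$ in the compact group $\prod\mathcal G_i$ accumulate at the identity. This is the first assertion.

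If the $\phi_i$ commute, multiplication extends to a continuous homomorphism from $\prod\mathcal G_i$ onto the completion of the group $\Gamma$ which they generate. So $\Gamma$ is precompact, all its elements are approximate identities, and $\widehat\Gamma$ is a Lie group by Theorem \ref{lie}.
\end{proof}

\end{document}
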